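\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\cJ{\mathcal J}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\re{\operatorname{Re}}

\begin{document}
\title[Onset of vortices in an asymmetric trap]{The onset of vortices in a fast rotating Bose--Einstein condensate in an asymmetric trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the lowest Landau level energy of a fast rotating condensate for every degree of asymmetry of the harmonic trap. Aftalion, Blanc and Lerner studied the regimes $\kappa\ll\ep^{1/3}$ and $\kappa\gg\ep^{1/3}$, where $\ep$ and $\kappa$ are the two effective trap frequencies, and left the intermediate regime open. We show that it is governed by a local density functional built on an infinite strip, and that it contains a sharp transition at a finite value of $\kappa\ep^{-1/3}$. Above this value the one-dimensional limit holds exactly and the bulk has no vortices. Below it the energy is strictly smaller, and a central region filled with vortices lies between two vortex-free wings. The transition takes place strictly before the roton instability of the vortex-free state.
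\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A rotating Bose--Einstein condensate carries its angular momentum in quantized vortices. When the rotation almost cancels the confinement, the wave function lies in the lowest Landau level, and the vortices are the zeroes of an entire function. The book \cite{A} gives the physical and mathematical background.

The isotropic trap is now well understood at leading order. Aftalion, Blanc and Nier \cite{ABN} built a triangular test function. Nguyen and Rougerie \cite{NR} justified a Thomas--Fermi approximation with an implicit coefficient. Di Fratta and Slastikov \cite{DS} recently identified that coefficient with the triangular Abrikosov constant by means of the Gaussian minorant of \cite{O}, and Cheng \cite{C} obtained the underlying periodic inequality independently.

Asymmetric traps were studied by Fetter \cite{F} and, rigorously, by Aftalion, Blanc and Lerner \cite{ABL}. The latter paper treats two extreme regimes. It asks for the limiting problem between them, and whether there are finitely many lines of vortices there. For a homogeneous channel, phase diagrams have been computed by physicists \cite{SS,SP,MKOS}, but we know of no proof concerning this regime. Our aim is to answer both questions and to find the exact range of validity of the one-dimensional limit of \cite{ABL}.

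\subsection{The reduced energy}
We start from the reduced problem to which the theorems of \cite{ABL} refer. Let
\[
\Lambda_0=\{u\in L^2(\R^2):\ u=f(z)e^{-\pi|z|^2/2},\ f\text{ entire},\ z=x_1+ix_2\},
\]
\begin{equation}\label{E}
E(u)=\int_{\R^2}\frac12(\ep^2x_1^2+\kappa^2x_2^2)|u|^2+\frac{g_0}2|u|^4,\qquad
I(\ep,\kappa)=\inf_{u\in\Lambda_0,\ \|u\|_2=1}E(u).
\end{equation}
The parameter $\ep$ tends to $0$ as the rotation approaches the smaller trap frequency, and $\kappa$ measures the confinement left in the other direction. Throughout, $g_0>0$ and $\kappa_0>0$ are fixed, $\ep\le\kappa\le\kappa_0$, and constants may depend on $g_0$ and $\kappa_0$.

\subsection{The two extreme regimes}
Let $b=\sum_{X\in\mathbb A}e^{-\pi|X|^2}\approx1.1596$, where $\mathbb A$ is the triangular lattice of covolume one. For $\kappa\ll\ep^{1/3}$, Theorem 1.1 of \cite{ABL} bounds $I$ from above and from below, and the two bounds differ by the factor $\sqrt b$.

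For $\kappa\gg\ep^{1/3}$, Theorem 1.2 of \cite{ABL} states that
\begin{equation}\label{ABL1}
\ep^{-2/3}\Bigl(I(\ep,\kappa)-\frac{\kappa^2}{8\pi}\Bigr)\longrightarrow J=\frac3{10}R_0^2,\qquad R_0=\Bigl(\frac{3g_0}2\Bigr)^{1/3},
\end{equation}
and that minimizers satisfy, in $L^2\cap L^4(\R^2)$,
\begin{equation}\label{ABL2}
\ep^{-1/3}|u(\ep^{-2/3}t,x_2)|\longrightarrow2^{1/4}e^{-\pi x_2^2}p(t),\qquad p(t)^2=\frac3{4R_0}\Bigl(1-\frac{t^2}{R_0^2}\Bigr)_+.
\end{equation}
This mode of convergence does not by itself exclude zeroes of $u$.

\subsection{Outline of the reduction to a strip}
\subsubsection*{Step 1. Passing to one variable}
For a function $a$ on $\R$, set $D=(2i\pi)^{-1}d/dx$ and
\begin{equation}\label{U}
Ua(x,y)=2^{1/4}\int a(x+t)e^{-\pi t^2+2i\pi ty}dt,\qquad q_a(x)=\int|Ua(x,y)|^4dy.
\end{equation}
We use the parameters
\begin{equation}\label{param}
\eta=\frac\ep\kappa,\qquad M=\frac{2\pi g_0}{\kappa^2},\qquad m=M\eta=\frac{2\pi g_0\ep}{\kappa^3}.
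\end{equation}
Each normalized $u\in\Lambda_0$ can be written $u=M^{-1/2}e^{i\pi x_1x_2}Ua$ with $\|a\|_2^2=M$, and then
\begin{equation}\label{H}
E(u)=\frac{\kappa^2+\ep^2}{8\pi}+\frac{\kappa^2}{2\pi M}\cH(a),\qquad
\cH(a)=\int\pi|Da|^2+\pi\eta^2x^2|a|^2+\frac12q_a.
\end{equation}
Strong anisotropy is $m\to0$, and weak anisotropy is $m\to\infty$.

\subsubsection*{Step 2. Freezing the potential}
For a chemical potential $\theta\in\R$, we define the energy density and the pressure of the strip by
\begin{equation}\label{P}
e_\theta(a)=\pi|Da|^2+\frac12q_a-\theta|a|^2,\qquad P(\theta)=\sup\Bigl\{-\fint e_\theta(a)\Bigr\}.
\end{equation}
The supremum is over all periodic $a\in H^1_{loc}(\R)$, of any period, and $\fint$ is the mean over a period. Constant functions give $P(\theta)\ge\theta_+^2/2$. We prove in Proposition~\ref{pressure} that $P$ is finite and convex, and that there is a number $\theta_c$ such that
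\begin{equation}\label{thetac}
P(\theta)=\frac{\theta_+^2}2\iff\theta\le\theta_c,\qquad\qquad1\le\theta_c<2.442.
\end{equation}

\subsubsection*{Step 3. The limiting problem}
For $m>0$, let
\begin{equation}\label{J}
\cJ(m)=\max_{\theta\in\R}\bigl(\theta m-\Phi(\theta)\bigr),\qquad\Phi(\theta)=\int_\R P(\theta-\pi\xi^2)\,d\xi.
\end{equation}
The maximum is reached at a unique point $\theta_m$. Equivalently, $\cJ(m)$ is the minimum of $\int\bigl(\pi\xi^2\rho+P^*(\rho)\bigr)d\xi$ over densities $\rho\ge0$ of mass $m$, where $P^*$ is the Legendre transform of $P$. If $P$ is replaced by $\theta_+^2/2$, the maximizer and the maximum in \eqref{J} become
\begin{equation}\label{J0}
\theta_0=\Bigl(\frac{3\sqrt\pi\,m}4\Bigr)^{2/3}=\frac{\pi R_0^2\ep^{2/3}}{\kappa^2},\qquad\cJ_0(m)=\frac35m\theta_0,
\end{equation}
and $\frac{\kappa^2}{2\pi}\cJ_0(m)/m=J\ep^{2/3}$. Let $m_c=4\theta_c^{3/2}/(3\sqrt\pi)$, so that
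\[
m\le m_c\iff\theta_0\le\theta_c\iff\kappa\ge c_*R_0\,\ep^{1/3},\qquad c_*=\sqrt{\pi/\theta_c}\in(1.13,\,1.78).
\]

\subsection{Main results}
\subsubsection{The energy in all regimes}
\begin{theorem}\label{T1}
As $\ep\to0$, uniformly for $\ep\le\kappa\le\kappa_0$,
\begin{equation}\label{main}
I(\ep,\kappa)=\frac{\kappa^2}{8\pi}+\frac{\kappa^2}{2\pi}\,\frac{\cJ(m)}m\,\bigl(1+o(1)\bigr).
\end{equation}
When $m$ stays bounded, the term $o(1)$ is $O(\ep^{1/3})$. Moreover $\cJ(m)=\cJ_0(m)$ for $m\le m_c$, $\cJ(m)<\cJ_0(m)$ for $m>m_c$, and $\cJ(m)\sim\frac23\sqrt{2b}\,m^{3/2}$ as $m\to\infty$.
\end{theorem}

In particular $I\sim\frac23\sqrt{bg_0\ep\kappa/\pi}$ for $\kappa\ll\ep^{1/3}$, which closes the gap in Theorem 1.1 of \cite{ABL} (see Remark~\ref{factor} on the normalization). The lower bound for $m\to\infty$ is an adaptation of the method of \cite{DS,C} and rests on the preprint \cite{O}. Nothing else in this paper depends on those works.

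\subsubsection{The exact range of the one-dimensional regime}
\begin{theorem}\label{T2}
Let $\ep\to0$. The limit \eqref{ABL1} holds if and only if $\limsup m\le m_c$. In that case minimizers satisfy \eqref{ABL2} in $L^2\cap L^4$.

If $\limsup m<m_c$, then for each $r<R_0$ the convergence \eqref{ABL2} is uniform on $[-r,r]\times\R$. Hence, for each $Y>0$ and $\ep$ small enough, minimizers have no zero in $\{|x_1|\le r\ep^{-2/3},\ |x_2|\le Y\}$.
\end{theorem}

Thus the hypothesis $\kappa\gg\ep^{1/3}$ of \cite{ABL} can be replaced by $\kappa\ge c_*R_0\ep^{1/3}$, and $c_*$ cannot be lowered.

\subsubsection{Vortices in the intermediate regime}
\begin{theorem}\label{T3}
Let $\ep\to0$ and $m\to m_0\in(0,\infty)$. Let $u$ be a minimizer of \eqref{E}, and set $\Theta(\xi)=\theta_{m_0}-\pi\xi^2$.
\begin{enumerate}
\item[(i)] For all $\alpha<\beta$,
\[
\int_{\alpha<\eta x_1<\beta}|u|^2\longrightarrow\frac1{m_0}\int_\alpha^\beta P'(\Theta(\xi))\,d\xi.
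\]
\item[(ii)] Let $\mathcal K$ be a compact subset of $\{0<\Theta<\theta_c\}$. Uniformly on $\mathcal K\times\R$,
\[
M^{1/2}|u(\xi/\eta,x_2)|\longrightarrow2^{1/4}\Theta(\xi)^{1/2}e^{-\pi x_2^2}.
\]
So for each $Y$ and $\ep$ small, $u$ has no zero in $\{\eta x_1\in\mathcal K,\ |x_2|\le Y\}$.
\item[(iii)] Let $\mathcal K$ be a compact subset of $\{\Theta>\theta_c\}$, a set which is nonempty exactly when $m_0>m_c$. For each $Y_0\ge0$ there are $Y$ and $C$ such that, for $\ep$ small and every $\xi\in\mathcal K$, the set
\[
\{|x_1-\xi/\eta|\le Y,\ \ Y_0\le|x_2|\le Y\}
\]
contains at least one and at most $C$ zeroes of $u$.
\end{enumerate}
\end{theorem}

For $m_0>m_c$ the condensate therefore has a core, with a number of order $\ep^{-2/3}$ of vortices at bounded distance from the axis, and two wings without vortices. Since $Y_0$ is arbitrary, the vortices of the core do not lie on finitely many lines: they have positive linear density outside every strip. The distant ones sit where there is little mass, because \eqref{main} gives $\int x_2^2|u|^2=O(1)$.

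\begin{oss}\label{roton}
The vortex-free state $a=\sqrt\theta$ is linearly stable up to
\[
\theta_r=\min_{s>0}\frac s{(1-e^{-s})^2}>2.45
\]
(see Section~\ref{calc2}). This is the roton instability of Sinha and Shlyapnikov \cite{SS}. It is the first transition in the fixed-density phase diagram of \cite{MKOS}, where it occurs at $\tilde\beta=2\theta_r\approx4.9$. By \eqref{thetac}, $\theta_c<\theta_r$. In a trap, where mass can move along the axis, vortices thus appear while the vortex-free state is still linearly stable.
\end{oss}

Let us describe the proofs. The energy density $e_\theta$ is nonlocal, but its range is Gaussian. A weighted estimate on the Euler--Lagrange equation bounds minimizers uniformly, so they can be cut and glued at a bounded cost. This gives the local density approximation. Comparison with a homogeneous problem is also the strategy of \cite{NR}, but here the transverse confinement stays in the homogeneous problem and there is no scaling law.

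To locate the vortices, we translate a minimizer along the axis and obtain in the limit a local minimizer on the strip. For $\theta<\theta_c$ a Liouville theorem shows that it is constant. For $\theta>\theta_c$, if its zeroes stayed in a strip it would have compact spectrum, and the cubic term of the equation forbids this. The last argument is in the spirit of the proof in \cite{ABN} that isotropic minimizers have infinitely many zeroes.

Section 2 contains the estimates on $U$, and Section 3 treats the strip. Sections 4, 5 and 6 deal with weak, strong and intermediate anisotropy, and the three theorems are proved in Section 6. Explicit calculations are gathered in the appendix.

\subsubsection*{Open questions}
We do not know the exact value of $\theta_c$, nor whether local minimizers on the strip are periodic for $\theta>\theta_c$. We expect, but do not prove, that $P'$ jumps at $\theta_c$.

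\section{The lowest Landau level in one variable}

\subsection{Basic identities}
We write
\[
w(t)=e^{-\pi t^2},\qquad\Gamma(t)=\sqrt2\,e^{-2\pi t^2},\qquad\|a\|_*=\sup_x\|a\|_{H^1(x,x+1)}.
\]
Then $\int w=\int\Gamma=\int\Gamma^2=1$ and $\|a\|_\infty\le C\|a\|_*$. For $a$ bounded or in $L^2$,
\[
Ua(x,y)=e^{-\pi y^2}F_a(x+iy),
\]
where $F_a$ is the entire extension of $2^{1/4}w*a$. It is classical that $a\mapsto e^{i\pi xy}Ua$ is unitary from $L^2(\R)$ onto $\Lambda_0$. The projection $UU^*$ has a kernel of modulus $e^{-\pi|X-X'|^2/2}$, and it reproduces $Ua$ also when $a$ is only bounded (see \cite[Section 4.1]{ABL}).

Plancherel's formula in $y$ gives
\begin{equation}\label{planch}
\int|Ua|^2dy=\Gamma*|a|^2,\qquad\int y^2|Ua|^2dy=\sqrt2\int\bigl|D_t\bigl(a(x+t)w(t)\bigr)\bigr|^2dt.
\end{equation}
Hence $\iint x^2|Ua|^2=\|xa\|_2^2+\frac1{4\pi}\|a\|_2^2$ and $\iint y^2|Ua|^2=\|Da\|_2^2+\frac1{4\pi}\|a\|_2^2$, which proves \eqref{H}. Minimizers exist, since $\{a\in H^1:xa\in L^2\}$ embeds compactly in $L^2$.

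By Cauchy--Schwarz,
\begin{equation}\label{sup}
\sup_y|Ua(x,y)|^2\le\sqrt2\,(w*|a|^2)(x).
\end{equation}
With \eqref{planch}, this bounds the seminorm $a\mapsto q_a(x)^{1/4}$ by $C(w*|a|^2)(x)^{1/2}$. Therefore
\begin{equation}\label{lip}
|q_a-q_v|\le CK^3\bigl(w*|a-v|^2\bigr)^{1/2}\qquad\text{if }|a|,|v|\le K.
\end{equation}
Finally (see Section~\ref{calc1}), $\iint|Ua|^2Ua\,\overline{Uv}=\int N(a)\bar v$, where
\begin{equation}\label{N}
N(a)(x)=\iint w(s)w(t)\,a(x+s)\,a(x+t)\,\overline{a(x+s+t)}\,ds\,dt.
\end{equation}
The same holds over a period for periodic functions. In particular $\|N(a)\|_\infty\le\|a\|_\infty^3$ and $\int q_a\le\int|a|^4$. A plane wave $a=ce^{2i\pi kx}$ has $q_a=|c|^4$.

\begin{lem}\label{square}
There is a centred Gaussian probability density $\Gamma_1$ such that, for all $a\in H^1(\R)$ and $0\le\rho\in L^2\cap L^\infty(\R)$,
\[
\frac12\int q_a\ge\frac12\iint\bigl(|Ua|^2-\rho(x)\Gamma(y)\bigr)^2+\int(\rho*\Gamma_1)|a|^2-\pi\|\rho\|_\infty\int|Da|^2-\frac12\int\rho^2.
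\]
The same holds over a period when $a$ is periodic and $\rho$ is constant.
\end{lem}

\begin{proof}
After expanding the square, we need a lower bound for $\iint\rho\,\Gamma|Ua|^2$. We have
\[
\int\Gamma(y)|Ua(x,y)|^2dy=\iint k(t,t')\re\bigl(a(x+t)\overline{a(x+t')}\bigr)dt\,dt',
\]
where $k=\sqrt2\,e^{-\pi(t+t')^2/2-\pi(t-t')^2}$ is a probability density with $\iint(t-t')^2k=1/(2\pi)$. Let $\Gamma_1$ be its marginal. Write $2\re z\bar z'=|z|^2+|z'|^2-|z-z'|^2$, multiply by $\rho(x)$, and use
\[
\int|a(x+t)-a(x+t')|^2dx\le4\pi^2(t-t')^2\int|Da|^2.\qedhere
\]
\end{proof}

\subsection{Cutting and gluing}
For $p\in\R$, let
\[
d_p(a,v)^2=\int\bigl(|a-v|^2+|a'-v'|^2\bigr)e^{-2|t-p|}dt.
\]
Under a bound on $\|a\|_*$ and $\|v\|_*$, this quantity is bounded. It tends to $0$ if in addition $(a-v)(p+\cdot)\to0$ in $H^1_{loc}$.

\begin{lem}\label{local}
Let $\|a\|_*,\|v\|_*,|\theta|\le K$, and let $\Delta$ be an interval or a half-line. Assume that $a=v$ at the points of $\Delta$ at distance at least $1$ from $\partial\Delta$. Then
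\[
\int_\Delta|e_\theta(a)-e_\theta(v)|\le C_K\sum_{p\in\partial\Delta}d_p(a,v).
\]
\end{lem}

\begin{proof}
The quadratic terms differ only within distance $1$ of $\partial\Delta$, and are bounded by Cauchy--Schwarz. If $x\in\Delta$ and $a(t)\ne v(t)$, then some $p\in\partial\Delta$ satisfies $|t-x|\ge|t-p|+|p-x|-2$. Hence
\[
(w*|a-v|^2)(x)\le C\sum_pe^{-2|x-p|}d_p(a,v)^2,
\]
and we conclude with \eqref{lip}.
\end{proof}

For a bounded interval $\Delta$ of length at least $2$, let $\chi_\Delta(x)=\min(1,\operatorname{dist}(x,\R\setminus\Delta))$. Let $\tilde a=\chi_\Delta v+(1-\chi_\Delta)a$, where $a$ and $v$ are any two functions with $\|a\|_*,\|v\|_*\le K$. Applying the lemma on $\Delta$ and on the two remaining half-lines gives
\begin{equation}\label{glue}
\Bigl|\int_\R\bigl(e_\theta(\tilde a)-e_\theta(a)\bigr)-\int_\Delta\bigl(e_\theta(v)-e_\theta(a)\bigr)\Bigr|\le C_K\sum_{p\in\partial\Delta}d_p(a,v).
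\end{equation}

\subsection{A uniform bound for solutions}
Let $\phi>0$ be integrable with $|\phi'|\le\phi$, and let $\psi=\phi*\Gamma$. The functions $\phi$ and $\psi$ are comparable. By \eqref{planch},
\[
\iint\phi|Ua|^2=\int\psi|a|^2,\qquad\iint\phi y^2|Ua|^2\le C\int\psi\,(|Da|^2+|a|^2).
\]
Splitting the first integral at $|y|=Y$, we get
\[
\int\psi|a|^2\le\Bigl(2Y\int\phi\Bigr)^{1/2}\Bigl(\int\phi q_a\Bigr)^{1/2}+\frac C{Y^2}\int\psi\,(|Da|^2+|a|^2).
\]
Taking $Y$ large, we find for every $B>0$
\begin{equation}\label{coer}
B\int\psi|a|^2\le\frac\pi4\int\psi|Da|^2+\frac14\int\phi q_a+C_B\int\phi.
\end{equation}
For periodic $a$, the same proof gives \eqref{coer} over a period with $\phi=\psi=1$.

\begin{lem}\label{apriori}
Let $\vartheta(x)=\theta-\pi\eta^2x^2$ with $\theta\le\bar\theta$ and $\bar\theta\ge0$, and let $a$ solve
\begin{equation}\label{EL}
\pi D^2a+N(a)=\vartheta a.
\end{equation}
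Assume either that $\eta=0$ and $\|a\|_*<\infty$, or that $a\in H^1$ and $xa\in L^2$. There is a universal $\delta\in(0,1]$ such that
\begin{equation}\label{cacc}
\frac\pi2\int\psi|Da|^2+\frac12\int\phi q_a\le\int\bigl(\vartheta\psi+|\psi'|\bigr)|a|^2,\qquad\psi=\phi*\Gamma,
\end{equation}
for every bounded $\phi>0$ with $|\phi'|\le\delta\phi$, where $\phi$ is also assumed integrable in the first case. Moreover $\|a\|_*\le K(\bar\theta)$.
\end{lem}

\begin{proof}
We multiply \eqref{EL} by $\psi\bar a$ and integrate. Since $|\psi'|\le\psi$,
\[
\pi\re\int Da\,\overline{D(\psi a)}\ge\frac\pi2\int\psi|Da|^2-\int|\psi'||a|^2.
\]
Polarizing \eqref{planch} gives $\psi a=U^*(\phi Ua)$. Hence
\[
U(\psi a)-\phi Ua=UU^*(\phi Ua)-\phi\,UU^*(Ua).
\]
For $X=(x,y)$, $X'=(x',y')$ and $r=|X-X'|$, we have $|\phi(x)-\phi(x')|\le\delta re^r\phi(x)^{3/4}\phi(x')^{1/4}$. The bound on the kernel of $UU^*$ and the inequalities of H\"older and Young then give
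\[
\iint|Ua|^3\,|U(\psi a)-\phi Ua|\le C_0\,\delta\int\phi q_a,\qquad C_0=\int_{\R^2}|X|e^{|X|-\pi|X|^2/2}dX.
\]
With $\delta=\min(1,1/(2C_0))$ we get $\re\int N(a)\psi\bar a\ge\frac12\int\phi q_a$, and \eqref{cacc} follows.

Now take $\phi=e^{-\delta|x-x_0|}$ and combine \eqref{cacc} with \eqref{coer} for $B=\bar\theta+2$. This bounds $\int\psi(|Da|^2+|a|^2)$ independently of $x_0$.
\end{proof}

\section{The homogeneous strip}

\subsection{The pressure}
\begin{pro}\label{pressure}
The function $P$ is finite, convex and nondecreasing, and \eqref{thetac} holds for some $\theta_c$. For $0<\theta\le\theta_c$ and every periodic $a$,
\begin{equation}\label{slack}
\fint\Bigl(e_\theta(a)+\frac{\theta^2}2\Bigr)\ge\pi\Bigl(1-\frac\theta{\theta_c}\Bigr)\fint|Da|^2.
\end{equation}
\end{pro}

\begin{proof}
The function $P$ is a supremum of nondecreasing affine functions, and it is finite by \eqref{coer}. It vanishes for $\theta\le0$. For $0<\theta\le1$, Lemma~\ref{square} with $\rho=\theta$ gives $\fint e_\theta(a)\ge-\theta^2/2$, so $P(\theta)=\theta^2/2$.

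Suppose that $P(\theta')=\theta'^2/2$, and let $0<\tau=\theta/\theta'\le1$. Apply the definition of $P(\theta')$ to $a/\sqrt\tau$ and multiply by $\tau^2$:
\[
\fint\Bigl(\tau\pi|Da|^2+\frac12q_a-\theta|a|^2\Bigr)\ge-\frac{\theta^2}2.
\]
Thus the closed set $\{P=\theta_+^2/2\}$ is an interval, and $\theta'=\theta_c$ gives \eqref{slack}. The bound $\theta_c<2.442$ is proved in Section~\ref{calc2}.
\end{proof}

The function $\Phi$ of \eqref{J} is convex and vanishes for $\theta\le0$. Its derivative is $\Phi'(\theta)=\int P'(\theta-\pi\xi^2)d\xi$, which is continuous because $P'$ is continuous outside a countable set. Since $P'$ is nondecreasing and equals $\theta_+$ near $0$, $\Phi'$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. So $\theta_m$ is the unique solution of $\Phi'(\theta)=m$.

Let $\Phi_0$ be the function obtained with $\theta_+^2/2$ in place of $P$. Then $\Phi=\Phi_0$ up to $\theta_c$, $\Phi>\Phi_0$ beyond, and $\Phi'(\theta_c)=m_c$. Consequently
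\begin{equation}\label{JJ0}
\begin{aligned}
m\le m_c&\implies\theta_m=\theta_0\le\theta_c,\quad\cJ(m)=\cJ_0(m),\\
m>m_c&\implies\theta_m>\theta_c,\quad\cJ(m)<\theta_mm-\Phi_0(\theta_m)\le\cJ_0(m).
\end{aligned}
\end{equation}

\begin{lem}\label{box}
Let $|\theta|\le\bar\theta$, and let $\Delta$ be a bounded interval of length at least $2$.
\begin{enumerate}
\item[(i)] If $\|a\|_*\le K$, then $\int_\Delta e_\theta(a)\ge-P(\theta)|\Delta|-C$, with $C=C(K,\bar\theta)$.
\item[(ii)] There is $v$ with $\|v\|_*\le K(\bar\theta)$ and $\int_\Delta e_\theta(v)\le-P(\theta)|\Delta|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), extend $\chi_\Delta a$ from $\Delta$ to a function of period $|\Delta|$. Apply the definition of $P$ to it, and then Lemma~\ref{local}.

For (ii), note that by \eqref{coer} the mean of $e_\theta$ has a minimizer among functions of any given period. It solves \eqref{EL} with $\eta=0$, so its norm is at most $K(\bar\theta)$. Choose the period so that this mean is at most $-P(\theta)+1/|\Delta|$. Averaging over translations shows that one translate satisfies (ii).
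\end{proof}

\subsection{Ground states}
\begin{defi}
A function $a$ with $\|a\|_*<\infty$ is a ground state at $\theta$ if $\int_\R\bigl(e_\theta(a+\zeta)-e_\theta(a)\bigr)\ge0$ for every compactly supported $\zeta\in H^1(\R)$.
\end{defi}

The integral converges by \eqref{lip}. A ground state solves \eqref{EL} with $\eta=0$, so $\|a\|_*$ and $\|a''\|_\infty$ are bounded in terms of $\theta$. By \eqref{lip} and dominated convergence, the defining inequality passes to bounded $C^1_{loc}$ limits. The set of ground states at $\theta$ is therefore compact in $C^1_{loc}$, and it is invariant under translations. Along a convergent sequence, the functions $F_a$ converge locally uniformly.

By \eqref{glue} and Lemma~\ref{box}(ii), a ground state satisfies
\begin{equation}\label{gs}
\int_\Delta e_\theta(a)\le-P(\theta)|\Delta|+C\qquad(|\Delta|\ge2).
\end{equation}
In particular, for $\theta>0$, neither $a$ nor $F_a$ vanishes identically.

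\begin{pro}\label{liouville}
For $0<\theta<\theta_c$, every ground state is a constant of modulus $\sqrt\theta$.
\end{pro}

\begin{proof}
Write $\tilde e=e_\theta+\theta^2/2$ and $\sigma=\pi(1-\theta/\theta_c)>0$.

\emph{Step 1: behaviour at infinity.} We periodize $\chi_\Delta a$ as in Lemma~\ref{box}(i), and use \eqref{slack} and \eqref{gs}:
\[
\sigma\int_\Delta|Da|^2\le\int_\Delta\tilde e(a)+C\le C.
\]
So $Da\in L^2(\R)$. Choose $L_n\to\infty$ such that $a(\pm L_n+\cdot)$ converge in $C^1_{loc}$. The limits are constants $c_\pm$, and they are ground states. Since $\tilde e(c)=\frac12(|c|^2-\theta)^2$ for a constant $c$, \eqref{gs} gives $c_\pm=\sqrt\theta\,e^{i\alpha_\pm}$ with $\alpha_\pm\in\R$.

\emph{Step 2: upper bound.} Let $\Delta_n=[-L_n,L_n]$ and
\[
p_n(x)=\sqrt\theta\,\exp i\Bigl(\frac{\alpha_++\alpha_-}2+\frac{\alpha_+-\alpha_-}{2L_n}\,x\Bigr).
\]
This plane wave has $\tilde e(p_n)=O(L_n^{-2})$, and $d_{\pm L_n}(a,p_n)\to0$. By \eqref{glue} and the minimality of $a$,
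\[
\int_{\Delta_n}\tilde e(a)\le\int_{\Delta_n}\tilde e(p_n)+o(1)=o(1).
\]

\emph{Step 3: lower bound.} Let $v_n$ have period $4L_n$, with
\[
v_n=\chi_{\Delta_n}a+(1-\chi_{\Delta_n})p_n\ \text{ on }\Delta_n,\qquad v_n(x)=p_n(2L_n-x)\ \text{ on }[L_n,3L_n].
\]
Then $v_n$ is continuous, $\|v_n\|_*$ is bounded, and $v_n(\pm L_n+\cdot)\to c_\pm$ in $H^1_{loc}$. We apply Lemma~\ref{local} on each of the two intervals, and use \eqref{slack} and Step 2:
\[
\sigma\int_{-L_n+1}^{L_n-1}|Da|^2\le\int_{-L_n}^{3L_n}\tilde e(v_n)=\int_{\Delta_n}\tilde e(a)+o(1)\le o(1).
\]
Hence $Da=0$ and $a=c_+$.
\end{proof}

\begin{pro}\label{zeros}
Let $\theta>\theta_c$ and let $a$ be a ground state at $\theta$. For every $Y_0\ge0$, $F_a$ has a zero $x+iy$ with $|y|>Y_0$.
\end{pro}

\begin{proof}
Suppose that it has none, and set $Y_1=Y_0+1$.

\emph{Step 1: the spectrum of $a$ is compact.} Limits of translates of $a$ are ground states, so their entire functions are not identically zero. By Hurwitz's theorem these functions have no zero in $|y|>Y_0$. It follows by compactness that $h=\log|F_a|$ is bounded on the lines $|y|=Y_1$. By \eqref{sup}, $h\le C+\pi y^2$ everywhere.

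In the half-plane $y\ge Y_1$, subtract from $h$ the bounded harmonic function with the same boundary values. The difference $h_1$ is harmonic and vanishes on the boundary. By reflection, $h_1=\sum_{n\ge1}c_nr^n\sin n\varphi$ in polar coordinates centred at $iY_1$. Writing $|h_1|=2(h_1)_+-h_1$, we get
\[
\int_0^\pi|h_1|\sin\varphi\,d\varphi=2\int_0^\pi(h_1)_+\sin\varphi\,d\varphi-\frac\pi2c_1r\le C(1+r^2).
\]
Since $|\sin n\varphi|\le n\sin\varphi$, this forces $c_n=0$ for $n\ge3$. Also $c_2=0$, because $h_1$ is bounded above on horizontal lines. The lower half-plane is treated in the same way, so $|F_a|\le Ce^{C|y|}$ on $\mathbb C$. By the Paley--Wiener--Schwartz theorem, $w\hat a$, and hence $\hat a$, has compact support. Let $[k_-,k_+]$ be its convex hull.

\emph{Step 2: the spectrum is a point.} With $f=w*a$, formula \eqref{mult} gives
\[
\widehat{N(a)}=w\cdot\Bigl(\widehat{\bar f}*\bigl(w^{-1}\,(\hat f*\hat f)\bigr)\Bigr).
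\]
For compactly supported distributions, convex hulls of supports add under convolution \cite[Theorem 4.3.3]{H}. So the support of $\widehat{N(a)}$ has convex hull $[2k_--k_+,\,2k_+-k_-]$. By \eqref{EL} this support lies in $[k_-,k_+]$. Hence $k_-=k_+$, and $a$, being bounded, is a plane wave. But then $e_\theta(a)$ is a constant at least equal to $-\theta^2/2>-P(\theta)$, which contradicts \eqref{gs}.
\end{proof}

\section{Weak anisotropy}

We use the following consequence of \cite[Theorem 1.2]{O}; see also \cite[Sections 3.3 and 4.1]{C}. Let $G(X)=e^{-\pi|X|^2}$ on $\R^2$. There is a real radial Schwartz function $f$ such that
\begin{equation}\label{cert}
f\le G,\qquad\hat f\ge0,\qquad f=G\text{ on }\mathbb A\setminus\{0\},\qquad\hat f=0\text{ on }\mathbb A^*\setminus\{0\}.
\end{equation}
The idea of combining \eqref{cert} with the self-duality of the translation overlaps comes from \cite{DS,C}, where it is applied on tori.

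\begin{pro}\label{weak}
Let $\mu=\sqrt{bg_0\ep\kappa/\pi}$. For $\ep$ small and $m$ large,
\[
\frac23\mu\,(1-Cm^{-1/4})\le I(\ep,\kappa)\le\frac23\mu\,(1+Cm^{-1/8}).
\]
\end{pro}

\begin{proof}
Let $V=\frac12(\ep^2x_1^2+\kappa^2x_2^2)$ and $n_0=(\mu-V)_+/(bg_0)$. Then $\int n_0=1$, $\|\nabla n_0\|_\infty\le C\mu m^{-1/4}$, and
\begin{equation}\label{TF}
\int Vn_0+\frac{bg_0}2\int n_0^2=\mu-\frac{bg_0}2\int n_0^2=\frac23\mu.
\end{equation}
The test function of \cite[Theorem 1.1]{ABL} is the normalized projection on $\Lambda_0$ of $\sqrt{n_0}$ times the triangular lattice state. The proof of \cite[Proposition 5.3]{ABL} shows that its energy equals the left side of \eqref{TF} up to a factor $1+O(m^{-1/8})$. This is the upper bound.

For the lower bound, let $n=|u|^2=|Ua|^2$, here with $\|a\|_2=1$, and set
\[
S(p,s)=\Bigl|\int a(t+s)\overline{a(t)}\,e^{-2i\pi pt}dt\Bigr|^2.
\]
The function $S$ is integrable, and \eqref{U} gives $|\hat n|^2=GS$. Moreover $S(\cdot,s)$ is the Fourier transform in $t$ of
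\[
\int a(x+s+t)\,\overline{a(x+s)}\,\overline{a(x+t)}\,a(x)\,dx,
\]
which is symmetric in $s$ and $t$. So $\hat S$ is $S$ rotated by a right angle, and $\int fS=\int\hat fS$ since $f$ is radial.

Let $h=G-f+\hat f$. By \eqref{cert} and Poisson summation, $h\ge0$ and $h(0)=b$. Therefore
\[
\int n^2=\int GS=\int hS\ge\int h|\hat n|^2\ge2\int(\hat h*n_0)\,n-\int(\hat h*n_0)\,n_0.
\]
Since $\hat h$ is a Schwartz function of integral $b$, we have $|\hat h*n_0-bn_0|\le C\mu m^{-1/4}$. Using $V+bg_0n_0\ge\mu$, we obtain
\[
E(u)\ge\mu-\frac{bg_0}2\int n_0^2-C\mu m^{-1/4},
\]
and we conclude with \eqref{TF}.
\end{proof}

\begin{oss}\label{factor}
Both bounds in \cite[Theorem 1.1]{ABL} are printed with $2g_0$ under the square root. For the energy \eqref{E}, the profiles given there lead to $g_0$, as \eqref{TF} shows. The factor enters only in the final evaluation of the Thomas--Fermi integrals.
\end{oss}

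\section{Strong anisotropy}

\begin{pro}\label{strong}
Assume that $\theta_0\le1$ and that $\ep$ is small. Then
\begin{equation}\label{strongE}
-C\ep^2\le I(\ep,\kappa)-\frac{\kappa^2}{8\pi}-J\ep^{2/3}\le C\kappa^2\ep^{4/3}|\log\ep|.
\end{equation}
If $\ep\to0$ with $\theta_0\le1/2$, minimizers satisfy \eqref{ABL2} uniformly on $\R^2$.
\end{pro}

\begin{proof}
Let $R=R_0\ep^{-2/3}$, $\vartheta=\theta_0-\pi\eta^2x^2=\theta_0(1-x^2/R^2)$ and $\rho=\vartheta_+$. Then
\[
\int\rho=\frac43\theta_0R=M,\qquad\cH_0:=\theta_0M-\frac12\int\rho^2=\frac35\theta_0M.
\]

\emph{Step 1: upper bound.} Let $\rho_1=c\rho^2/(\rho+\theta_0/R)$, with $c$ chosen so that $\int\rho_1=M$. Then $c=1+O(1/R)$ and $|\rho_1-\rho|\le C\theta_0/R$. Moreover
\[
\int|D\sqrt{\rho_1}|^2\le C\int\frac{\rho'^2}{\rho+\theta_0/R}\le C\theta_0\frac{\log R}R.
\]
Since $\int q_a\le\int|a|^4$ and $\rho_1$ is supported where $\vartheta=\rho$,
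\[
\cH(\sqrt{\rho_1})\le\cH_0+\pi\int|D\sqrt{\rho_1}|^2+\frac12\int(\rho_1-\rho)^2\le\cH_0+C\theta_0\frac{\log R}R.
\]

\emph{Step 2: lower bound.} We have $\rho*\Gamma_1\ge\vartheta*\Gamma_1=\vartheta-C\eta^2$. For $\|a\|_2^2=M$, Lemma~\ref{square} gives
\[
\cH(a)\ge\cH_0-C\eta^2M+\pi(1-\theta_0)\int|Da|^2+\frac12\iint\bigl(|Ua|^2-\rho\,\Gamma\bigr)^2.
\]
With \eqref{H} and \eqref{J0}, the two steps prove \eqref{strongE}.

\emph{Step 3: convergence of minimizers.} Let $a$ be a minimizer, $\tilde a=a/\sqrt{\theta_0}$ and $\tilde\rho=\rho/\theta_0$. Note that $\eta^2M\le C\theta_0^2/R$, and that $\theta_0R=3M/4$ is bounded below because $\kappa\le\kappa_0$. For $\theta_0\le1/2$, Steps 1 and 2 give
\[
\|\tilde a'\|_2^2\le C\frac{\log R}R,\qquad\iint\bigl(|U\tilde a|^2-\tilde\rho\,\Gamma\bigr)^2\le C\log R.
\]
Since $|\tilde a(x+t)-\tilde a(x)|\le|t|^{1/2}\|\tilde a'\|_2$ and $U1=\Gamma^{1/2}$, the first bound yields
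\begin{equation}\label{unif}
\sup_{x,y}\bigl|U\tilde a(x,y)-\tilde a(x)\Gamma(y)^{1/2}\bigr|\to0.
\end{equation}
By the second bound, each $x$ is within distance $\sqrt R$ of a point $x'$ where
\[
\int\bigl(|U\tilde a(x',y)|^2-\tilde\rho(x')\Gamma(y)\bigr)^2dy\le CR^{-1/2}\log R.
\]
Use $|\sqrt s-\sqrt t|^4\le|s-t|^2$, restrict the integral to $|y|\le1$, and apply \eqref{unif}. We find $|\tilde a(x')|-\tilde\rho(x')^{1/2}\to0$ uniformly. Between $x$ and $x'$, both $\tilde a$ and $\tilde\rho^{1/2}$ vary by $o(1)$. Hence $|U\tilde a|-(\tilde\rho\,\Gamma)^{1/2}\to0$ uniformly on $\R^2$, which is \eqref{ABL2}.
\end{proof}

\section{Intermediate anisotropy}

In Sections \ref{s61} and \ref{s62}, $m$ stays in a compact subset of $(0,\infty)$. Thus $\eta$ is of order $\ep^{2/3}$ and $M$ is of order $1/\eta$. We denote by $a$ a minimizer of $\cH$ with $\|a\|_2^2=M$, and we write $Q(v)=\int q_v$.

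\subsection{Local energy estimates}\label{s61}
The function $a$ solves \eqref{EL} with $\vartheta=\theta_*-\pi\eta^2x^2$, where $\theta_*$ is a Lagrange multiplier. A fixed profile dilated by $1/\eta$ shows that $\cH(a)\le CM$. Multiplying \eqref{EL} by $\bar a$ gives $\theta_*M=\cH(a)+\frac12Q(a)$. Hence $0<\theta_*\le C$ and $Q(a)\le CM$, and Lemma~\ref{apriori} gives $\|a\|_*\le C$.

We fix a constant $A$ with $\pi A^2\ge1+\max(\theta_*,\theta_m)$, and we set
\[
\cF(v)=\cH(v)-\theta_*\|v\|_2^2=\int e_{\vartheta(x)}(v)\,dx.
\]
The first lemma removes the mass constraint for local perturbations.

\begin{lem}\label{free}
Let $\zeta$ be supported in an interval of length $\ell\in[1,2\eta^{-1/2}]$, with $\|\zeta\|_*\le K$. For $\eta$ small, $\cF(a+\zeta)\ge\cF(a)-C_K\,\eta\,\ell^2$.
\end{lem}

\begin{proof}
Let $\tilde a=a+\zeta$, $\delta M=\|\tilde a\|_2^2-M$ and $\delta Q=Q(\tilde a)-Q(a)$. Both $\delta M$ and $\delta Q$ are $O(\ell)$, the second by \eqref{lip}. With $t=M/(M+\delta M)$, the function $\sqrt t\,\tilde a$ has mass $M$, so
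\[
t\cF(\tilde a)+\frac{t(t-1)}2Q(\tilde a)=\cF(\sqrt t\,\tilde a)\ge\cF(a)=-\frac12Q(a).
\]
Dividing by $t$ and rearranging,
\[
\cF(\tilde a)-\cF(a)\ge\frac{1-t}2\Bigl(\delta Q-\frac{Q(a)}M\,\delta M\Bigr).
\]
It remains to note that $1-t=O(\eta\ell)$.
\end{proof}

\begin{lem}\label{law}
Let $\Delta\subset[-A/\eta,A/\eta]$ be an interval with $\eta^{-1/2}\le|\Delta|\le2\eta^{-1/2}$, and let $\theta$ be a value taken by $\vartheta$ on $\Delta$. Then
\begin{equation}\label{in}
\int_\Delta e_\theta(a)\le-P(\theta)|\Delta|+C.
\end{equation}
Moreover
\begin{equation}\label{out}
\int_{|x|\ge A/\eta}\bigl(|Da|^2+q_a+|\vartheta||a|^2\bigr)\le C.
\end{equation}
\end{lem}

\begin{proof}
Take $v$ from Lemma~\ref{box}(ii), and let $\tilde a=\chi_\Delta v+(1-\chi_\Delta)a$. On $\Delta$ we have $|\vartheta-\theta|\le C\eta|\Delta|$. So replacing $\vartheta$ by $\theta$ changes $\cF(\tilde a)-\cF(a)$ by $O(\eta|\Delta|^2)=O(1)$. Lemma~\ref{free} and \eqref{glue} then give \eqref{in}.

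For \eqref{out}, apply \eqref{cacc} with $\phi=\min(1,e^{\delta(|x|-A/\eta)})$. The function $a$ is bounded, and so are $\int|\psi'|$ and $\int\vartheta_+\psi$. On $\{|x|\ge A/\eta\}$ we have $\vartheta<0$, $\phi=1$ and $\psi\ge c>0$. The estimate follows.
\end{proof}

\subsection{Convergence of the energy}\label{s62}
\begin{pro}\label{inter}
We have $\eta\,\cH(a)=\cJ(m)+O(\eta^{1/2})$. If $m\to m_0$, then $\theta_*\to\theta_{m_0}$.
\end{pro}

\begin{proof}
Cut $[-A/\eta,A/\eta]$ into $O(\eta^{-1/2})$ intervals as in Lemma~\ref{law}. Since $a$ is bounded and $P$ is locally Lipschitz, freezing the potential costs $O(1)$ on each of them. Summing \eqref{in} and adding \eqref{out},
\[
\cH(a)-\theta_*M\le-\eta^{-1}\Phi(\theta_*)+C\eta^{-1/2}.
\]
Next apply Lemma~\ref{box}(i) on each interval, with the potential $\theta_m-\pi\eta^2x^2$. For $|x|\ge A/\eta$ this potential is negative, so the energy density is nonnegative there. Thus
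\[
\cH(a)-\theta_mM\ge-\eta^{-1}\Phi(\theta_m)-C\eta^{-1/2}.
\]
Together, these bounds read
\[
\cJ(m)-C\eta^{1/2}\le\eta\,\cH(a)\le\theta_*m-\Phi(\theta_*)+C\eta^{1/2}\le\cJ(m)+C\eta^{1/2}.
\]
If $m\to m_0$, every limit point of $\theta_*$ maximizes $\theta m_0-\Phi(\theta)$, and so equals $\theta_{m_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For bounded $m$, formula \eqref{main} with the error $O(\ep^{1/3})$ follows from \eqref{strongE} and \eqref{JJ0} when $\theta_0\le1$, and from \eqref{H} and Proposition~\ref{inter} otherwise. The comparison with $\cJ_0$ is \eqref{JJ0}.

Now fix a large $m$ and let $\ep\to0$. Since $\mu=\kappa^2\sqrt{2bm}/(2\pi)$, comparing \eqref{main} with Proposition~\ref{weak} gives
\[
\frac{\cJ(m)}m=\frac23\sqrt{2bm}\,\bigl(1+O(m^{-1/8})\bigr).
\]
Using Proposition~\ref{weak} again, we see that \eqref{main} holds with the relative error $O(m^{-1/8})$ for all large $m$ and small $\ep$. With the case of bounded $m$, this proves the uniformity.\qed

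\subsection{Proof of Theorem \ref{T3}}
\emph{Step 1: the density.} We may enlarge $A$ so that $[\alpha,\beta]\subset[-A,A]$. Let $\Delta$ and $\theta$ be as in Lemma~\ref{law}, and let $0<h\le1$. By \eqref{in} and Lemma~\ref{box}(i),
\[
\pm h\int_\Delta|a|^2=\int_\Delta e_\theta(a)-\int_\Delta e_{\theta\pm h}(a)\le\bigl(P(\theta\pm h)-P(\theta)\bigr)|\Delta|+C.
\]
Sum over a partition of $[\alpha/\eta,\beta/\eta]$, multiply by $\eta/h$, and let first $\eta\to0$ and then $h\to0$. We obtain
\[
\eta\int_{\alpha/\eta}^{\beta/\eta}|a|^2\longrightarrow\int_\alpha^\beta P'(\Theta(\xi))\,d\xi.
\]
Since $\int|u|^2dx_2=M^{-1}\Gamma*|a|^2$ and $a$ is bounded, this proves (i).

\emph{Step 2: limits of translates.} Consider a sequence of minimizers $a_n$, and points $x_n$ with $\eta_nx_n\to\xi$. By Proposition~\ref{inter}, $\vartheta_n(x_n+\cdot)\to\Theta(\xi)$ locally uniformly. By \eqref{EL}, the functions $a_n(x_n+\cdot)$ are bounded in $C^2_{loc}$. A subsequence converges in $C^1_{loc}$ to some $a_\infty$ with $\|a_\infty\|_*\le C$.

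Apply Lemma~\ref{free} to $\zeta(\cdot-x_n)$, with $\zeta$ fixed, and pass to the limit using \eqref{lip}. This shows that $a_\infty$ is a ground state at $\Theta(\xi)$. By \eqref{sup},
\[
Ua_n(x_n+x,y)\longrightarrow Ua_\infty(x,y),
\]
uniformly for $x$ bounded and $y\in\R$.

\emph{Step 3: the wings.} If $0<\Theta(\xi)<\theta_c$, Proposition~\ref{liouville} gives $|Ua_\infty|=(\Theta(\xi)\Gamma(y))^{1/2}$. The sequence $x_n$ was arbitrary, so (ii) follows.

\emph{Step 4: the core.} The set $\{\Theta>\theta_c\}$ is nonempty exactly when $m_0>m_c$, by \eqref{JJ0}. Fix $Y_0$, and suppose that no $Y$ provides the required zero. Then there are $\ep_n\to0$ and points $x_n$, with $\eta_nx_n\in\mathcal K$, such that $Ua_n(x_n+\cdot,\cdot)$ has no zero in $\{|x|\le n,\ Y_0\le|y|\le n\}$. By Step 2, a subsequence converges to a ground state at some $\theta>\theta_c$. Its entire function is not identically zero, so by Hurwitz's theorem it has no zero in $|y|>Y_0$. This contradicts Proposition~\ref{zeros}.

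Once $Y$ is fixed, an unbounded number of zeroes would in the same way give a limit $F_{a_\infty}\equiv0$, which is impossible. This proves (iii).\qed

\subsection{Proof of Theorem \ref{T2}}
By Theorem~\ref{T1} and \eqref{J0}, the left side of \eqref{ABL1} equals
\[
J\,\frac{\cJ(m)}{\cJ_0(m)}\,(1+o(1)).
\]
The ratio $\cJ/\cJ_0$ is continuous, equals $1$ for $m\le m_c$, and is smaller than $1$ for $m>m_c$. It tends to $0$ at infinity, for which the upper bound of Proposition~\ref{weak} suffices. This proves the first assertion.

For the others we may assume, after extracting a subsequence, that $m\to m_0\in[0,m_c]$. If $m_0=0$, Proposition~\ref{strong} gives \eqref{ABL2} uniformly on $\R^2$. If $m_0>0$, then $\theta_{m_0}=\lim\theta_0\le\theta_c$ by \eqref{JJ0}. We apply Theorem~\ref{T3}(ii) with $\xi=t\sqrt{\theta_0/\pi}/R_0$. It gives \eqref{ABL2} uniformly in $x_2$ and locally uniformly for $|t|<R_0$, where the point $t=0$ must be removed if $m_0=m_c$.

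In all cases the convergence holds almost everywhere on the support of the limit, and both sides of \eqref{ABL2} have norm $1$ in $L^2$. So the convergence holds in $L^2$. The left side is uniformly bounded, by Proposition~\ref{strong} if $m_0=0$ and by Lemma~\ref{apriori} and \eqref{sup} otherwise. Hence the convergence also holds in $L^4$. The absence of zeroes follows from the uniform convergence, since the limit is bounded below on $[-r,r]\times[-Y,Y]$.\qed

\section{Appendix}

\subsection{The quartic term}\label{calc1}
Integrating $Ua_1\,Ua_2\,\overline{Ua_3\,Ua_4}$ in $y$ restricts the four variables in \eqref{U} to $t_1+t_2=t_3+t_4$. Set $t_1=r+s$, $t_2=r+t$, $t_3=r+s+t$ and $t_4=r$. Then $\sum t_j^2=(2r+s+t)^2+s^2+t^2$, and the integral equals
\[
\iiint2e^{-\pi(2r+s+t)^2}w(s)w(t)\,a_1(x+r+s)\,a_2(x+r+t)\,\overline{a_3(x+r+s+t)\,a_4(x+r)}\,dr\,ds\,dt.
\]
Integrate in $x$, replace $x+r$ by $x$, and use $\int2e^{-4\pi r^2}dr=1$. This gives \eqref{N}.

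The trilinear form in \eqref{N} maps the frequencies $k_1,k_2,k_3$ to $k_4=k_1+k_2-k_3$, with the multiplier
\begin{equation}\label{mult}
w(k_1-k_3)\,w(k_2-k_3)=\frac{w(k_1)w(k_2)w(k_3)w(k_4)}{w(k_1+k_2)}.
\end{equation}

\subsection{The two thresholds}\label{calc2}
Let $s=\pi k^2$. We test $P$ with $a=\sqrt{2\rho}\cos(\pi kx)$, the state with one row of vortices used in \cite{MKOS}. By \eqref{mult},
\[
-\fint e_\theta(a)=\rho\Bigl(\theta-\frac s4\Bigr)-\frac{\rho^2}2\Bigl(\frac12+e^{-s}\Bigr).
\]
Optimizing in $\rho$, we see that $P(\theta)>\theta^2/2$ as soon as $\theta>s/4$ and
\[
\Bigl(1-\frac s{4\theta}\Bigr)^2>\frac12+e^{-s}.
\]
For $s=1.8$ and $\theta=2.442$, the left side exceeds $0.6654$ and the right side is less than $0.6653$. Hence $\theta_c<2.442$.

For $a=\sqrt\theta+\sum v_ke^{2i\pi kx}$, the part of $\fint e_\theta(a)$ which is quadratic in $v$ is
\[
\sum_k\bigl(s+\theta(2e^{-s}-1)\bigr)|v_k|^2+\theta e^{-2s}\re(v_kv_{-k}).
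\]
Its smaller eigenvalue at frequency $k$ is $s-\theta(1-e^{-s})^2$. So it is nonnegative for all $k$ exactly when $\theta\le\theta_r$. The minimum defining $\theta_r$ is reached at the positive root of $e^s=1+2s$, where it equals $1+s+1/(4s)$. Since $e^{5/4}<7/2$, this root exceeds $5/4$, and therefore $\theta_r>2.45$.

\end{document}
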